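\documentclass[10pt]{article}
\usepackage{geometry,times,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\K}{\mathrm K}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}

\title{Pseudolocality on Large Hyperbolic Balls in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete Ricci flow of bounded curvature, in any dimension, that is initially $C^0$-close to the hyperbolic metric on a ball of radius $R$ has almost hyperbolic curvature near the centre for a time exponential in $R$. The required closeness is independent of $R$, and no quantitative initial curvature bound is assumed. This proves a conjecture of McLeod, together with its almost-hyperbolic extension. On surfaces we improve McLeod's time $e^{cR}$ to the sharp order $e^R$. The main step shows that every $C^0$-small perturbation of hyperbolic space, with no decay at infinity, evolves by an immortal Ricci flow. This answers the long-time existence part of a question of Bamler for real hyperbolic space.
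\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $g(t)$, $t\in[0,T]$, be a smooth solution of the Ricci flow equation
\[
\frac{\partial g}{\partial t}=-2\Ric_{g(t)}
\]
on a connected manifold $M$ of dimension $n\ge2$. We call the flow \emph{admissible} if it is complete and, when $n\geq3$, has bounded curvature. The size of this bound never enters our estimates.

Perelman's pseudolocality theorem \cite[Section 10]{Per} says that a region of controlled geometry in such a flow stays controlled for a definite time, whatever happens elsewhere. We use the following version. It is due to Lu \cite{Lu} for flows of bounded curvature, and to Chen \cite[Proposition 3.9]{Chen} for arbitrary complete flows on surfaces.

\begin{theorem}[Pseudolocality; \cite{Lu,Chen}]\label{pseudo}
Given $n\ge2$ and $v_0>0$ there is $\ep>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be admissible. If $|\Rm|_{g(0)}\le r_0^{-2}$ on $\B_{g(0)}(x,r_0)$ and $\Vol\B_{g(0)}(x,r_0)\ge v_0r_0^n$, then
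\[
|\Rm|_{g(t)}(x)\le(\ep r_0)^{-2}\qquad\text{for}\qquad 0\le t\le\min\{T,(\ep r_0)^2\}.
\]
\end{theorem}

For a Euclidean ball of radius $R$ this controls the flow for a time of order $R^2$. For a hyperbolic ball it gives only a time of order one. McLeod \cite{McL} showed that much more is true on surfaces: the Gauss curvature of $g(t)/(1+2t)$ at the centre stays within $\alpha$ of $-1$ until time $e^{cR}$, for a small constant $c=c(\alpha)>0$. He obtained the same conclusion, after a short delay, when $g(0)$ is conformal and $C^0$-close to the hyperbolic metric and $|\K_{g(0)}|\le2$. His proof relies on barriers for the conformal factor. He conjectured that for $n\geq3$ the curvature at the centre of an initially hyperbolic ball remains bounded until time $e^{c(n)R}$ \cite[Conjecture 1]{McL}, and predicted that almost-hyperbolic hypotheses would suffice there too.

We prove both statements. Throughout, $m:=n-1$, $(\HH^n,h)$ is hyperbolic space of curvature $-1$, and $B_R:=\B_h(o,R)$ for a fixed point $o$. Writing $B_R\subset M$ means that $B_R$ is identified with an open subset of $M$ by a smooth embedding. The hyperbolic Ricci flow is $(1+2mt)h$. Estimates for $\K$ are asserted for all sectional curvatures.

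\begin{theorem}[\textbf{Exponential control time on a hyperbolic ball}]\label{exact}
For every $n\ge2$ there are $c,\cR>0$, depending only on $n$, with the following property.

Let $g(t)$, $t\in[0,T]$, be an admissible Ricci flow on $M^n$. Suppose that $R\ge\cR$ and that $g(0)=h$ on $B_R\subset M$. Then
\[
\Big|\frac{g(t)}{1+2mt}-h\Big|_h\le e^{-cR}\qquad\text{and}\qquad\Big|\K_{\frac{g(t)}{1+2mt}}+1\Big|\le e^{-cR}
\]
on $B_{R/2}$ for all $0\le t\le\min\{T,e^{cR}\}$.
\end{theorem}

In particular $|\Rm|_{g(t)}(o)\le C(n)/(1+t)$ for these times, which proves McLeod's conjecture. The second result replaces equality by closeness in $C^0$.

\begin{theorem}[\textbf{Exponential control time under $C^0$ hypotheses}]\label{almost}
For every $n\ge2$ there are $b_0,c,C,\cR>0$, depending only on $n$, with the following property.

Let $g(t)$, $t\in[0,T]$, be an admissible Ricci flow on $M^n$. Suppose that $R\ge\cR$, $b\in[0,b_0]$ and
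\[
(1-b)h\le g(0)\le(1+b)h\qquad\text{on }B_R\subset M.
\]
Then
\[
\Big|\K_{\frac{g(t)}{1+2mt}}+1\Big|\le Cb\Big(1+\frac1t\Big)+e^{-cR}
\]
on $B_{R/2}$ for all $0<t\le\min\{T,e^{cR}\}$.
\end{theorem}

\begin{remark}
Already for $n=2$ this strengthens \cite{McL}. Conformality and the initial curvature bound are not assumed, and the exponent $c$ is independent of the desired accuracy and of the time delay.
\end{remark}

\begin{remark}
The main difficulty is that $b_0$ must not depend on $R$. The limiting case $R=\infty$ asks for an immortal flow from every $C^0$-small perturbation of $\HH^n$. For $n\geq3$, the stability theorems for $\HH^n$ of Li and Yin \cite{LY}, Schn\"urer, Schulze and Simon \cite{SSS}, and Bamler \cite{Bam} require the perturbation to decay or to be integrable in a suitable sense. Bamler needs no decay on Einstein symmetric spaces of noncompact type without real or complex hyperbolic factors, and asks whether long-time existence holds without decay on the hyperbolic spaces \cite[Question 1.5]{Bam}. Theorem \ref{global} shows that it does on $\HH^n$. We do not address convergence as $t\to\infty$, or the complex hyperbolic case.
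\end{remark}

\begin{remark}
Bounded curvature of $g(t)$ is used only through Theorem \ref{pseudo}. A recent preprint of Huang and Peng \cite{HP} establishes Perelman's $\alpha/t$ estimate for all complete flows. Together with \cite[Theorem 3.1]{Chen}, it removes bounded curvature from Theorem \ref{pseudo}, and so from our results. We do not rely on this.
\end{remark}

In McLeod's setting of conformal metrics on surfaces we determine the control time up to a constant factor.

\begin{theorem}[\textbf{Sharp control time on surfaces}]\label{sharp}
For $\alpha,\delta\in(0,1]$ there are $c=c(\alpha)>0$, $\cR=\cR(\alpha)>0$ and $b=b(\alpha,\delta)>0$ with the following property.

Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a surface $M$. Suppose that $R\ge\cR$ and that, on $B_R\subset M$, the metric $g(0)$ is conformal to $h$ with $(1-b)h\le g(0)\le(1+b)h$. Then
\[
\Big|\K_{\frac{g(t)}{1+2t}}(o)+1\Big|\le\alpha\qquad\text{for all}\qquad\delta\le t\le\min\{T,c\,e^{R}\}.
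\]
If $g(0)=h$ on $B_R$, this holds from $t=0$. On the other hand, for every $R>0$ there is a Ricci flow on $S^2$ with $g(0)=h$ on $B_R\subset S^2$ and $\K_{g(t)}(o)>0$ at some time $t\le e^R/4$.
\end{theorem}

\begin{remark}
An exponential time is also the most one can have for $n\ge3$. Close up $B_R$ to a reflection-symmetric metric $dr^2+\psi(r)^2g_{S^m}$ on $S^n$ with $\psi\le e^R$, and with $\psi$ nondecreasing from each pole to the equator. Under the flow this monotonicity persists, $\psi^2|\Rm|$ stays bounded, and $\max\psi^2$ decreases at rate at least $2(n-2)$; see \cite{AK}. A singularity therefore forms before time $e^{2R}$. If the curvature stayed bounded on $B_1$, then $\psi$ would be bounded below between $B_1$ and its mirror image, and the curvature would be bounded everywhere. Hence $c\le2$ in Theorem \ref{exact}. We do not determine the best exponent for $n\ge3$.
\end{remark}

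We now outline the proofs. The first step is the stability of $\HH^n$ without decay. Write $h=ds^2+e^{-2s}|dx|^2$. Replacing $|dx|^2$ by another constant metric gives a bounded stationary perturbation, so the linearised flow does not decay in $L^\infty$. These are the cusp deformations of \cite{BamCusp,Bam}; in \cite{BamCusp} Bamler handles them on finite-volume manifolds with a modified DeTurck gauge. We use a gauge in which $x$ and $s$ solve heat equations. The horizontal part of the metric then solves a scalar heat equation up to quadratic terms, while the other components are damped. We bound the total effect of the quadratic terms by an energy estimate against the heat kernel. This is in the spirit of the Carleson-type norms that Koch and Lamm \cite{KL} use on Euclidean space.

The second step compares $g(t)$ with a global model flow that has the same initial metric on most of the ball. As in McLeod's iteration, we give up a fixed amount of radius whenever $1+t$ is multiplied by a fixed factor. Pseudolocality gives rough bounds near the edge of the shrinking region. A local form of Kotschwar's energy argument \cite{Kot} then shows that the two flows are exponentially close inside it.

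On surfaces a third step improves the exponent. We move area from the edge of $B_R$ into a ball of fixed radius, and apply Theorem \ref{exact} there at a large scale. The effect of this move is estimated through the potential of the flow, a device used by Topping and Yin \cite{TY} to prove uniqueness from measure initial data.

Section \ref{prelim} sets up the gauge and collects the analytic tools. Section \ref{stab} proves the stability of $\HH^n$. In Section \ref{time} we deduce Theorems \ref{exact} and \ref{almost} from a general comparison result, Theorem \ref{compare}. Section \ref{surf} proves Theorem \ref{sharp}.

\section{Preliminary Material}\label{prelim}

In this section and the next, constants depend only on $n$ unless indicated otherwise. We consider the equation
\begin{equation}\label{gauged}
\partial_\tau g=-2\Ric_g-2mg-\mathcal L_Zg
\end{equation}
for a time-dependent vector field $Z$. If $\Phi$ is the flow of $Z$, then
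\begin{equation}\label{undo}
(1+2mt)\,\Phi^*g(\tau),\qquad \tau=\tfrac1{2m}\log(1+2mt),
\end{equation}
is a Ricci flow. For a short initial time we use the DeTurck gauge. The following result goes back to Simon \cite{Sim}; for this form see \cite[Section 2]{Bam}.

\begin{theorem}[Short-time smoothing]\label{short}
There are $b_1,\tau_1>0$ such that every smooth metric $g_0$ on $\HH^n$ with $(1-b)h\le g_0\le(1+b)h$, $b\le b_1$, is the initial value of a smooth solution of \eqref{gauged} on $[0,\tau_1]$, with $Z$ a DeTurck vector field, satisfying
\[
|Z|_h\le Cb\tau^{-1/2}\qquad\text{and}\qquad|(\nabla^h)^k(g-h)|_h\le C_kb\,\tau^{-k/2}\quad(k\ge0).
\]
\end{theorem}

For later times we write $\HH^n=\R^m\times\R$, with $h=ds^2+e^{-2s}|dx|^2$ and $o=(0,0)$. We use the orthonormal frame
\[
e_0=\partial_s,\qquad e_i=e^s\partial_{x^i}.
\]
Indices $i,j$ run from $1$ to $m$, the index $a$ runs from $0$ to $m$, and repeated indices are summed. We have $[e_0,e_i]=e_i$, $[e_i,e_j]=0$ and $\Delta_h=e_0^2-me_0+e_ie_i$. The isometries $(x,s)\mapsto(e^lx+x_0,s+l)$ act transitively and preserve the frame. We call them \emph{translations}. Put $Df=(e_af)_a$ and $\|f\|_{C^k}=\sum_{l\le k}\sup|D^lf|$. Applied to the frame components of a tensor, these norms are equivalent to the covariant ones.

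We describe a metric $g$ by $u=(p,w)$ and $w=(v,\nu)$, where
\[
e^{-2s}\langle dx^i,dx^j\rangle_g=\delta^{ij}+p^{ij},\qquad e^{-s}\langle dx^i,ds\rangle_g=v^i,\qquad N:=|ds|_g^2=1+\nu .
\]
Thus $u=0$ corresponds to $h$. Our gauge is
\begin{equation}\label{Z}
Z=(\Delta_gx^i)\,\partial_{x^i}+(\Delta_gs+m)\,\partial_s .
\end{equation}
The associated heat operators are $\Box_0:=\partial_\tau-\Delta_h$ and
\begin{equation}\label{box}
\Box:=\partial_\tau+Z-\Delta_g=\Box_0-\nu e_0^2-2v^ie_ie_0-p^{ij}e_ie_j .
\end{equation}
Note that $\Box x^i=0$ and $\Box s=m$. Finally, set
\[
\cE:=|w|^2+|Du|^2,
\]
which does not involve the undifferentiated $p$, and define a linear operator $\cA$ by
\[
(\cA w)_v^i=2e_0v^i-(m-1)v^i-2e_i\nu,\qquad(\cA w)_\nu=-2m\nu+4e_iv^i .
\]

\begin{lemma}[Evolution equations]\label{eqns}
With the choice \eqref{Z}, equation \eqref{gauged} is a system $\Box u=\mathcal F(u,Du)$, where $\mathcal F$ is smooth and independent of the point. If $\|u\|_{C^1}\le\ep$ and $\ep$ is small, then $|Z|_h\le C\ep$ and
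\begin{equation}\label{structure}
|\Box p|\le C\cE,\qquad|\Box w-\cA w|\le C|Dp|+C\ep\sqrt{\cE}.
\end{equation}
\end{lemma}

\begin{proof}
Gradients, Hessians and inner products refer to $g$. Bochner's formula shows that \eqref{gauged} is equivalent to
\begin{equation}\label{bochner}
\Box\langle df_1,df_2\rangle=2m\langle df_1,df_2\rangle-2\langle\nabla^2f_1,\nabla^2f_2\rangle\qquad\text{for }f_1,f_2\in\{x^1,\dots,x^m,s\}.
\end{equation}
The frame has constant structure coefficients. Hence the frame components of $e^{-s}\nabla^2x^i$, $\nabla^2s$ and $Z$ are smooth functions of $(u,Du)$, which gives the form of the system. Put
\[
\Sigma^i=ds\otimes dx^i+dx^i\otimes ds,\qquad\Pi=Ng-ds\otimes ds.
\]
If $p$ is constant and $w=0$, then $g$ is obtained from $h$ by a linear change of $x$. In that case $\nabla^2x^i=\Sigma^i$, $\nabla^2s=-\Pi$, $Z=0$ and $\mathcal F=0$. It follows that in general $Z$ and the tensors
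\[
S^i:=e^{-s}(\nabla^2x^i-\Sigma^i),\qquad S^0:=\nabla^2s+\Pi
\]
are $O(\sqrt\cE)$.

Let $G^{ij}=\langle dx^i,dx^j\rangle$. Then
\[
\langle\nabla^2x^i,\Sigma^j\rangle+\langle\nabla^2x^j,\Sigma^i\rangle=2\langle dG^{ij},ds\rangle,\qquad\langle\Sigma^i,\Sigma^j\rangle=2NG^{ij}+2e^{2s}v^iv^j.
\]
So \eqref{bochner} gives
\[
\Box G^{ij}=(2m+4N)G^{ij}-4\langle dG^{ij},ds\rangle-2e^{2s}\langle S^i,S^j\rangle+4e^{2s}v^iv^j.
\]
Since $\Box e^{-2s}=-(2m+4N)e^{-2s}$, the product rule yields the exact identity
\[
\Box p^{ij}=-2\langle S^i,S^j\rangle+4v^iv^j.
\]
This proves the first estimate in \eqref{structure}.

For the second, recall that $\mathcal F$ vanishes when $w=0$ and $Du=0$. By Taylor's theorem it suffices to check that, when $p$ and $Dp$ vanish, the $w$-component of $\mathcal F$ equals $\cA w$ to first order in $(w,Dw)$. Write $\approx$ for equality to this order. From $\sqrt{\det g}\approx e^{-ms}(1-\nu/2)$ we get
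\[
\Delta s\approx-mN+e_iv^i+\tfrac12e_0\nu,\qquad e^{-s}\Delta x^i\approx e_0v^i-(m-1)v^i-\tfrac12e_i\nu.
\]
Moreover $\nabla^2s(\nabla s,\cdot)=\frac12dN$, and
\[
\nabla^2x^i(\nabla s,\nabla s)=\langle d(e^sv^i),ds\rangle-\tfrac12\langle dN,dx^i\rangle\approx e^s\big(e_0v^i+v^i-\tfrac12e_i\nu\big).
\]
Therefore
\[
\langle\nabla^2s,\Pi\rangle\approx-mN^2+e_iv^i,\qquad\langle\nabla^2x^i,\Pi\rangle\approx-me^sv^i,\qquad\langle\Sigma^i,\nabla^2s\rangle\approx e^se_i\nu,
\]
while $|\Pi|^2=mN^2$ and $\langle\Sigma^i,\Pi\rangle=0$. Expanding $|S^0|^2\approx0$ and $\langle S^i,S^0\rangle\approx0$ now gives
\[
|\nabla^2s|^2\approx mN^2-2e_iv^i,\qquad\langle\nabla^2x^i,\nabla^2s\rangle\approx e^s(mv^i+e_i\nu).
\]
By \eqref{bochner}, $\Box\nu\approx-2m\nu+4e_iv^i$ and $\Box(e^sv^i)\approx-2e^se_i\nu$. Finally $\Box e^{-s}=-(m+N)e^{-s}$, so
\[
\Box v^i\approx-2e_i\nu-(m+1)v^i+2(e_0v^i+v^i)=(\cA w)^i_v.\qedhere
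\]
\end{proof}

By a \emph{solution} of $\Box u=\mathcal F(u,Du)$ we mean a smooth one whose frame derivatives of every order are bounded on compact time intervals. For small $u$ the system is uniformly parabolic with scalar principal part. It is translation invariant, and $\mathcal F(0,0)=0$. Schauder theory on unit balls \cite{LSU} and the inverse function theorem therefore give two standard facts.
\begin{itemize}
\item[(P1)] For each $\tau_*<\infty$, initial data with bounded derivatives of all orders and with $\|u(0)\|_{C^3}$ sufficiently small, depending on $\tau_*$, have a unique solution on $[0,\tau_*]$. It satisfies $\|u(\tau)\|_{C^2}\le C(\tau_*)\|u(0)\|_{C^3}$.
\item[(P2)] If $\|u\|_{C^2}\le\ep$ on $[\tau-1,\tau]$ and $\ep$ is small, then $\|u(\tau)\|_{C^k}\le C_k\ep$ for every $k$.
\end{itemize}

Let $\cG f(\tau)=\int_0^\tau e^{(\tau-\sigma)\Delta_h}f(\sigma)\,d\sigma$. The next lemma lets us discard terms of the form $e_aY^a$ under $\cG$, at a cost that does not grow with time.

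\begin{lemma}[Heat flow of frame divergences]\label{div}
Let $Y^0,\dots,Y^m$ be smooth functions on $\HH^n\times[0,\tau_*]$ with bounded derivatives, and suppose that $\|Y^a(\tau)\|_{C^1}\le\beta$ for all $a$ and $\tau$. Then for every $\eta>0$ we have, pointwise,
\[
|\cG(e_aY^a)|\le\eta\,\cG|Y^0|+C(n,\eta)\beta .
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_h$, and let $X_t$ be the diffusion generated by $\Delta$. Its height $s(X_t)$ is generated by $\partial_s^2-m\partial_s$, so the increment of the height over a time $t$ is Gaussian with mean $-mt$ and variance $2t$. We also use the standard bounds
\begin{equation}\label{smoothing}
\|e^{t\Delta}F\|_{C^1}\le C(1+t^{-1/2})\|F\|_{L^\infty},\qquad\|e^{t\Delta}F\|_{C^2}\le C(1+t^{-1/2})\|F\|_{C^1}.
\end{equation}

We first claim that
\begin{equation}\label{horizontal}
\|e^{t\Delta}e_iF\|_{L^\infty}\le Ce^{-t/16}\|F\|_{C^1}.
\end{equation}
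We may assume $t\ge1$ and, after a translation, evaluate at $o$. Let $\chi$ be the indicator function of $\{s\le-mt/2\}$. The Gaussian tail bound gives $|e^{t\Delta}((1-\chi)e_iF)|(o)\le e^{-m^2t/16}\|F\|_{C^1}$. Since $\partial_{x^i}$ is a Killing field,
\[
e^{t\Delta}(\chi e_iF)=\partial_{x^i}e^{t\Delta}(\chi e^sF).
\]
At $o$ we have $\partial_{x^i}=e_i$, so by \eqref{smoothing} this is at most $Ce^{-mt/2}\|F\|_{L^\infty}$ in absolute value. This proves \eqref{horizontal}.

For the vertical derivative let $t\ge2$, $l=t/2$ and $f(\sigma)=e^{\sigma\Delta}F$. Fix $z\in\HH^n$ and put
\[
W(\sigma)=\big(s-s(z)+m(l-\sigma)\big)f-2(l-\sigma)e_0f .
\]
Since $\Box_0s=m$ and $\Box_0e_0f=2e_ie_if$, we have $\Box_0W=-4(l-\sigma)e_ie_if$. Also $W(z,l)=0$, and $W$ grows at most linearly. Duhamel's formula gives
\[
t\,e^{l\Delta}e_0F(z)=\mathbb E_z\big[(s(X_l)-s(z)+ml)F(X_l)\big]-4\int_0^l(l-\sigma)\big(e^{(l-\sigma)\Delta}e_ie_if(\sigma)\big)(z)\,d\sigma .
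\]
Apply $e^{l\Delta}$ in the variable $z$ and divide by $t$. By the Markov property,
\[
e^{t\Delta}e_0F=\mathbb E[\xi F(X_t)]-\frac4t\int_0^l(l-\sigma)\,e^{(t-\sigma)\Delta}e_i(e_if(\sigma))\,d\sigma,
\]
where $\xi=(s(X_t)-s(X_l)+ml)/t$ is Gaussian with mean $0$ and variance $1/t$. For the first term use $|\xi|\le\eta+\eta^{-3}\xi^4$. For the second use \eqref{smoothing}, \eqref{horizontal} and $t-\sigma\ge t/2$. The result is
\begin{equation}\label{vertical}
|e^{t\Delta}e_0F|\le\eta\,e^{t\Delta}|F|+\big(3\eta^{-3}t^{-2}+Cte^{-t/32}\big)\|F\|_{C^1}.
\end{equation}
For $t\le2$ the left side is at most $\|F\|_{C^1}$. Integrating \eqref{horizontal} and \eqref{vertical} in time proves the lemma.
\end{proof}

We end the section with the facts about surfaces needed in Section \ref{surf}.

\begin{theorem}[Ricci flow on surfaces]\label{2d}
Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a surface.
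\begin{itemize}
\item[(a)] \cite[Corollary 2.3]{Chen} We have $\K_{g(t)}\ge-\frac1{2t}$. Equivalently, $g(t)/t$ is nonincreasing.
\item[(b)] \cite[Theorem 1.3]{GT}, \cite[Theorem 1.1]{Top} If $\tilde g(t)$ is a possibly incomplete Ricci flow on the same surface, in the same conformal class, and $\tilde g(0)\le g(0)$, then $\tilde g(t)\le g(t)$ while both are defined.
\item[(c)] \cite{Ham,Chow} The Ricci flow from a metric on $S^2$ exists until time $\mathrm{Area}/8\pi$, and its curvature is positive shortly before that time.
\end{itemize}
\end{theorem}

\section{Hyperbolic Stability Lemmata}\label{stab}

This section constructs the model flows.

\begin{theorem}[Stability of $\HH^n$ without decay]\label{global}
For every $n\ge2$ there are $b_0,C>0$ with the following property. Let $g_0$ be a smooth metric on $\HH^n$ with $(1-b)h\le g_0\le(1+b)h$, where $b\in[0,b_0]$. Then there is a complete Ricci flow $\hat g(t)$, $t\in[0,\infty)$, with $\hat g(0)=g_0$, and there are diffeomorphisms $\Phi_t$, continuous and piecewise smooth in $t$ with $\Phi_0=\mathrm{id}$, such that for $t>0$
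\[
\Big|\frac{(\Phi_t)_*\hat g(t)}{1+2mt}-h\Big|_h\le Cb,\qquad\Big|\K_{\frac{\hat g(t)}{1+2mt}}+1\Big|\le Cb\Big(1+\frac1t\Big),\qquad|\partial_t\Phi_t|_h\le\frac{Cb}{\sqrt{t(1+t)}}.
\]
\end{theorem}

The case $n=2$ is elementary, and in the four lemmas below we assume $m\ge2$. The first says that the system $\Box_0w=\cA w$ dissipates the quantity
\[
q[w]:=|v|^2+\tfrac12\nu^2
\]
up to a frame divergence.

\begin{lemma}[Dissipation]\label{diss}
There is $c_0>0$ such that every smooth $w=(v,\nu)$ satisfies
\[
2v^i(\cA w)^i_v+\nu(\cA w)_\nu-2|Dv|^2-|D\nu|^2\le-c_0\big(|w|^2+|Dw|^2\big)+e_aY^a[w],
\]
where
\[
Y^0[w]=2|v|^2,\qquad Y^i[w]=-\tfrac32\nu v^i-\tfrac{19}{10}\big(v^je_jv^i-v^ie_jv^j\big).
\]
\end{lemma}

\begin{proof}
Put $\gamma=e_iv^i$. The left side equals
\[
2e_0|v|^2-2(m-1)|v|^2-2m\nu^2-4v^ie_i\nu+4\nu\gamma-2|Dv|^2-|D\nu|^2 .
\]
We rewrite the cross terms as
\[
-4v^ie_i\nu+4\nu\gamma=-\tfrac52v^ie_i\nu+\tfrac{11}2\nu\gamma-\tfrac32e_i(\nu v^i).
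\]
Since the $e_i$ commute, $|Dv|^2\ge e_iv^j\,e_jv^i=\gamma^2+e_i(v^je_jv^i-v^i\gamma)$. As $m\ge2$, the left side minus $e_aY^a[w]$ is therefore at most
\[
-\tfrac1{10}|Dv|^2-(e_0\nu)^2-\sum_i\Big[2(v^i)^2+\tfrac52v^ie_i\nu+(e_i\nu)^2\Big]-\Big[\tfrac{19}{10}\gamma^2-\tfrac{11}2\nu\gamma+4\nu^2\Big].
\]
Both brackets are positive definite, because $\frac{25}4<8$ and $\frac{121}4<\frac{152}5$.
\end{proof}

The next lemma is the key estimate. Although $p$ is not damped, the nonlinear terms change it only by a quadratic amount, however long the flow runs.

\begin{lemma}[Control of the undamped component]\label{neutral}
There are $\ep_0,C>0$ such that any solution on $[0,\tau_*]$ with $\sup_\tau\|u(\tau)\|_{C^2}\le\ep\le\ep_0$ satisfies
\[
\cG\cE\le C\ep^2\qquad\text{and}\qquad|p|\le\sup|p(0)|+C\ep^2 .
\]
The constants do not depend on $\tau_*$.
\end{lemma}

\begin{proof}
We have $\Box f^2=2f\Box f-2|df|_g^2$ and $|df|^2_g=(1+O(\ep))|Df|^2$. Lemmas \ref{eqns} and \ref{diss} thus give
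\begin{align*}
\Box|p|^2&\le-2|Dp|^2+C\ep\cE,\\
\Box q[w]&\le-c_0(|w|^2+|Dw|^2)+C|w||Dp|+C\ep\cE+e_aY^a[w].
\end{align*}
Let $Q=|p|^2+\kappa q[w]$. If $\kappa=\kappa(n)>0$ is small, Young's inequality gives $c_1>0$ with
\[
\Box Q\le-(2c_1-C\ep)\cE+\kappa e_aY^a[w].
\]
By \eqref{box}, every function $f$ satisfies
\begin{equation}\label{convert}
\Box_0f=\Box f+e_0(\nu e_0f)+e_i\big(2v^ie_0f+p^{ij}e_jf\big)+O(|Du||Df|).
\end{equation}
Apply this to $Q$, noting that $|DQ|\le C\ep|Du|$. For small $\ep_0$ we obtain
\[
\Box_0Q\le-c_1\cE+e_a\tilde Y^a,\qquad|\tilde Y^0|\le C\cE,\qquad\|\tilde Y^a\|_{C^1}\le C\ep^2 .
\]
Duhamel's formula and Lemma \ref{div} give
\[
0\le Q\le\sup Q(0)-(c_1-C\eta)\,\cG\cE+C(n,\eta)\ep^2.
\]
Choosing $\eta=\eta(n)$ small proves $\cG\cE\le C\ep^2$.

Now apply \eqref{convert} to the components of $p$. By \eqref{structure},
\[
\Box_0p=O(\cE)+e_a\hat Y^a,\qquad|\hat Y^0|=|\nu e_0p|\le\cE,\qquad\|\hat Y^a\|_{C^1}\le C\ep^2.
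\]
Lemma \ref{div} with $\eta=1$ yields $|p|\le\sup|p(0)|+C\cG\cE+C\ep^2$, as required.
\end{proof}

The component $w$ will be controlled by a Liouville theorem. To integrate Lemma \ref{diss} we need a cut-off in $x$, and its $e_i$-derivatives are large where $s$ is large. We get around this by first differentiating in $x$, which produces decay in exactly that region.

\begin{lemma}[No bounded ancient solutions]\label{liouville}
Suppose that $\Box_0w=\cA w$ on $\HH^n\times(-\infty,0]$, and that $w$ and each of its frame derivatives are bounded. Then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^m)$, let $\beta$ be a multi-index of length $m$, and set $U=\partial_x^\beta(\varphi*w)$, with convolution in $x$. The coefficients of the system do not depend on $x$, so $\Box_0U=\cA U$. The operator $\partial_x^\beta$ commutes with the frame, and may be placed on either $\varphi$ or $w$. Since $\partial_{x^i}=e^{-s}e_i$, it follows that
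\[
|D^kU|\le C_k'\min\{1,e^{-ms}\}\qquad(k\ge0).
\]
Here primed constants may depend on $w$ and $\varphi$.

Let $\cE_U=|U|^2+|DU|^2$ and $q=q[U]$. Since $\Delta_hq=e_0(e_0q-mq)+e_i(e_iq)$, Lemma \ref{diss} gives
\[
\partial_\tau q\le-c_0\cE_U+e_a\tilde Y^a,\qquad|\tilde Y^a|\le C\cE_U .
\]
Each $e_a$ is divergence free for the measure $dx\,ds$. For $\lambda\ge1$ let $\rho=e^{-\delta|s|-|x|/\lambda}$, so that $|D\rho|\le(\delta+e^s/\lambda)\rho$. Then $I_\lambda(\tau):=\int q\rho\,dx\,ds$ satisfies
\[
\frac{dI_\lambda}{d\tau}\le\int\big(-c_0+C\delta+Ce^s/\lambda\big)\cE_U\,\rho\,dx\,ds.
\]
Fix $\delta>0$ with $2C\delta\le c_0/2$. Since $q\le\cE_U$,
\[
\frac{dI_\lambda}{d\tau}\le-\frac{c_0}2I_\lambda+\frac{C'}\lambda\int_{\{e^s>\delta\lambda\}}e^{(1-2m)s}e^{-|x|/\lambda}\,dx\,ds\le-\frac{c_0}2I_\lambda+C'\lambda^{-m}.
\]
The function $I_\lambda$ is bounded on $(-\infty,0]$, so $I_\lambda\le C'\lambda^{-m}$. But $I_\lambda$ is nondecreasing in $\lambda$. Hence $U\equiv0$.

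Thus $\varphi*w$ is a bounded polynomial in $x$ for every $\varphi$, and so $w$ is independent of $x$. The system becomes
\[
\partial_\tau v=v_{ss}-(m-2)v_s-(m-1)v,\qquad\partial_\tau\nu=\nu_{ss}-m\nu_s-2m\nu .
\]
By the maximum principle, $\sup|v|$ and $\sup|\nu|$ decay at a fixed exponential rate from any starting time. A bounded ancient solution must therefore vanish.
\end{proof}

\begin{lemma}[Small smooth data]\label{smalldata}
There are $\delta_0,C_0>0$ such that, if $u(0)$ has bounded derivatives of all orders and $\|u(0)\|_{C^3}\le\delta_0$, then the solution exists for all $\tau\geq0$ and satisfies $\|u(\tau)\|_{C^2}\le C_0\|u(0)\|_{C^3}$.
\end{lemma}

\begin{proof}
Suppose that the statement fails with $\delta_0=k^{-2}$ and $C_0=k$ for every $k$, and let $u_k$ be counterexamples. Put $\ep_k=k\|u_k(0)\|_{C^3}\in(0,1/k]$. For large $k$, (P1) and (P2) allow $u_k$ to be continued as long as $\|u_k\|_{C^2}\le\ep_k$. So there is a first time $\tau_k$ at which $\|u_k(\tau_k)\|_{C^2}=\ep_k$, and $\tau_k\to\infty$ by (P1). After a translation we may assume that $\sum_{l\le2}|D^lu_k|(o,\tau_k)\ge\ep_k/4$.

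By (P2), a subsequence of $\ep_k^{-1}u_k(\cdot,\tau_k+\tau)$ converges locally smoothly on $\HH^n\times(-\infty,0]$. The limit $(p,w)$ is nonzero, and it and its frame derivatives are bounded. Lemma \ref{neutral} gives $|p_k|\le\ep_k/k+C\ep_k^2$, so $p\equiv0$. Dividing the second estimate in \eqref{structure} by $\ep_k$ and passing to the limit, we find $\Box_0w=\cA w$. Lemma \ref{liouville} gives $w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Solve \eqref{gauged} on $[0,\tau_1]$ by Theorem \ref{short}. At time $\tau_1$ we have $\|u\|_{C^k}\le C_kb$ for every $k$.

If $n\ge3$, continue in the gauge \eqref{Z}. By Lemmas \ref{smalldata} and \ref{eqns}, the solution exists for all $\tau\ge\tau_1$ and satisfies
\begin{equation}\label{late}
|g-h|_h+|\K_g+1|+|Z|_h\le Cb.
\end{equation}
If $n=2$, continue with $Z=0$, using Shi's complete solution of bounded curvature \cite{Shi}. Then
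\[
\partial_\tau g=-2(\K+1)g,\qquad\partial_\tau\K=\Delta\K+2\K(\K+1).
\]
The maximum principle gives $|\K+1|\le Cbe^{-(\tau-\tau_1)}$. So the solution exists for all time, and \eqref{late} again holds.

Let $\Phi$ be the flow of the resulting vector field $Z$, regarded as a function of $t$. It exists because $|Z|_h\le Cb(1+\tau^{-1/2})$. Define $\hat g(t)$ by \eqref{undo}. This family is smooth across the change of gauge: it is smooth up to that time from both sides, and the Ricci flow equation determines all its time derivatives there. The three estimates follow from Theorem \ref{short}, \eqref{late} and $d\tau/dt=(1+2mt)^{-1}$.
\end{proof}

\section{Exponential Time Control}\label{time}

Theorems \ref{exact} and \ref{almost} both follow from the next result, in which hyperbolic geometry plays no role. Put
\[
L(t):=\int_0^t\frac{d\sigma}{\sqrt{\sigma(1+\sigma)}}=2\log\big(\sqrt t+\sqrt{1+t}\big)\le\log(4+4t).
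\]
Curvature tensors are taken to be of type $(1,3)$.

\begin{theorem}[Comparison with an expanding model]\label{compare}
Given $n\ge2$ and $A\ge1$ there are $\Lambda,C,\kappa>0$ with the following property.

Let $(\hat M^n,\hat g(t))$, $t\in[0,T]$, be a smooth complete Ricci flow with
\[
|\Rm|_{\hat g(t)}\le A/t,\qquad\Vol\B_{\hat g(t)}(y,\sqrt t)\ge t^{n/2}/A
\]
for all $y$ and all $t>0$. Let $r:\hat M\times[0,T]\to\R$ satisfy
\[
|r(y,t)-r(z,t)|\le\frac{A\,d_{\hat g(t)}(y,z)}{\sqrt{1+t}},\qquad|r(y,t)-r(y,t')|\le A|L(t)-L(t')|,
\]
and suppose that $\Omega=\{r(\cdot,0)\le R\}$ is compact. Let $g(t)$, $t\in[0,T]$, be an admissible Ricci flow on $M$. Suppose that a neighbourhood of $\Omega$ is identified with an open subset of $M$, on which $g(0)=\hat g(0)$. Put
\[
\omega(y,t):=R-r(y,t)-\Lambda L(t).
\]
Then, wherever $t>0$ and $\omega(y,t)\ge\Lambda$, we have $y\in\Omega$ and
\begin{equation}\label{close}
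|g-\hat g|_{\hat g}+t\,|\Rm_g-\Rm_{\hat g}|_{\hat g}\le C\exp\Big(-\kappa\,\omega\sqrt{1+1/t}\Big).
\end{equation}
\end{theorem}

The proof is a continuity argument in logarithmic time, where the model has bounded geometry. We assume that the flows are close at depth at least $J$ in a region that shrinks with speed $\mu$. Every point of the region was at depth $J$ a short time earlier, so pseudolocality gives rough bounds on the whole region. These bounds do not depend on $J$ or $\mu$. When $\mu$ is large, an energy estimate turns them into exponential decay in the depth, which improves the assumption.

\begin{proof}[Proof of Theorem \ref{compare}]
The constants $C$ below depend only on $n$ and $A$. We will choose $J\ge1$ and then $\mu\ge J$, also depending only on $n$ and $A$, and we set $\Lambda=A(\mu+1)$.

For a small $t_0\in(0,1)$ put $\tau=\log(t+t_0)$ and $\tau_0=\log t_0$, and let
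\[
g_\tau=\frac{g(t)}{t+t_0},\qquad\hat g_\tau=\frac{\hat g(t)}{t+t_0}.
\]
Both families solve $\partial_\tau g=-2\Ric-g$. Until the last paragraph of the proof, all quantities refer to these families. Norms, volumes and balls $\B_\tau$ are those of $\hat g_\tau$. Following \cite{Kot}, define on $\Omega$
\[
H=g_\tau-\hat g_\tau,\qquad\Gamma=\nabla-\hat\nabla,\qquad S=\Rm-\widehat{\Rm},\qquad E=|H|^2+|\Gamma|^2+|S|^2.
\]
These vanish at $\tau_0$.

Both flows are smooth up to $t=0$ on a compact neighbourhood of $\Omega$. So if $t_0$ is small enough, depending on the flows, then on $\Omega\times[\tau_0,\tau_0+1]$ we have $E\le\frac1{16}$ and $|\nabla^k\Rm|\le1$ for $k\le2$. We may also assume that, for all $y\in\Omega$ and all $\tau$,
\begin{equation}\label{modelgeom}
\sum_{k\le2}|\hat\nabla^k\widehat\Rm|\le C\ \text{ on }\B_\tau(y,10),\qquad\Vol\B_\tau(y,1)\ge C^{-1}.
\end{equation}
For $\tau\le\tau_0+1$ this again holds because $t_0$ is small. For later times $t\ge t_0$, and it follows from the hypotheses and Shi's estimates \cite{Shi}.

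Define the depth function
\[
f=\frac{\omega}{A\ell},\qquad\ell=\sqrt{\frac{t+t_0}{1+t}}\le1 .
\]
Each $f(\cdot,\tau)$ is $1$-Lipschitz for $\hat g_\tau$. Moreover $\ell$ is increasing and $dL/d\tau\ge\ell$. Thus $\omega(y,\tau')\ge\omega(y,\tau)+A\mu\,\ell(\tau')(\tau-\tau')$ for $\tau'\le\tau$, and so
\begin{equation}\label{depth}
f(y,\tau')\ge f(y,\tau)+\mu(\tau-\tau')\qquad\text{whenever }f(y,\tau)\ge0\text{ and }\tau'\le\tau.
\end{equation}
In particular $f(y,\tau)\ge0$ implies $y\in\Omega$.

Let $\tau_*\ge\tau_0+1$ and assume that
\begin{equation}\label{boot}
E\le\tfrac14\qquad\text{on }\{f\ge J,\ \tau\le\tau_*\}.
\end{equation}
In the following three steps all times are at most $\tau_*$.

\medskip\noindent\emph{Step 1: rough bounds.} We claim that, if $\mu$ is large in terms of $n$, $A$ and $J$, then on $\{f\ge0\}$
\begin{equation}\label{rough}
C^{-1}\hat g_\tau\le g_\tau\le C\hat g_\tau,\qquad|\Gamma|+\sum_{k\le2}|\nabla^k\Rm|\le C.
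\end{equation}
Let $f(y,\tau)\ge0$. We may assume $\tau\ge\tau_0+1$. Let $\theta=\theta(n,A)\in(0,1]$ be small, put $\tau'=\tau-\theta$, and require $\mu\theta\ge2J+2$. By \eqref{depth}, $f(\cdot,\tau')\ge J$ on $\B_{\tau'}(y,2)$. On this ball, \eqref{boot} gives $\frac12\hat g_{\tau'}\le g_{\tau'}\le\frac32\hat g_{\tau'}$ and $|\Rm|\le C$.

For $z\in\B_{\tau'}(y,1)$, the $g_{\tau'}$-ball in $M$ of radius $\frac12$ about $z$ therefore lies in $\B_{\tau'}(y,2)$. By \eqref{modelgeom} and volume comparison, $g_{\tau'}$ satisfies the hypotheses of Theorem \ref{pseudo} at $z$, with $r_0$ and $v_0$ depending only on $n$ and $A$. Apply that theorem to the parabolic rescaling of $g(t)$ that starts from $g_{\tau'}$. It reaches the slice $\tau$ after time $e^\theta-1$. So, for $\theta$ small,
\[
|\Rm|_{g}\le C\qquad\text{on }\B_{\tau'}(y,1)\times[\tau',\tau].
\]
Hence the metrics are uniformly equivalent on this set. Shi's local estimates then bound $\nabla\Rm$ and $\nabla^2\Rm$ at $y$ during $[\tau-\theta/2,\tau]$. Finally $f(y,\tau-\theta/2)\ge J$, so $|\Gamma|\le\frac12$ at that time. Integrating $|\partial_\tau\Gamma|\le C(|\nabla\Rm|+|\hat\nabla\widehat\Rm|)$ completes the proof of \eqref{rough}.

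\medskip\noindent\emph{Step 2: integral decay.} Let $S'=\nabla\Rm-\hat\nabla\widehat\Rm=\hat\nabla S+\Gamma*\Rm$. Subtract the evolution equations of the two metrics, connections and curvature tensors. By \eqref{rough}, on $\{f\ge0\}$ we get
\begin{equation}\label{system}
\begin{gathered}
|\partial_\tau H|\le C(|H|+|S|),\qquad|\partial_\tau\Gamma|\le C(|H|+|S'|),\\
|\partial_\tau S-\hat\Delta S-\hat\nabla_kV^k|+|V|\le C\sqrt E,
\end{gathered}
\end{equation}
where $V^k=g^{kl}\nabla_l\Rm-\hat g^{kl}\hat\nabla_l\Rm$. Let $\chi$ be a time-independent Lipschitz function with compact support in this region. Integrating by parts, and using the term $-2\int\chi^2|\hat\nabla S|^2$ to absorb the others containing $\hat\nabla S$, we obtain
\begin{equation}\label{energy}
\frac d{d\tau}\int\chi^2E\le C\int(\chi^2+|\hat\nabla\chi|^2)E.
\end{equation}

Put $I(y,\tau)=\int_{\B_\tau(y,1)}E$ and $\Theta=\sup_{\{f\ge1\}}e^fI$. By \eqref{rough}, $I\le C$ on $\{f\ge1\}$. Since $t_0>0$, the function $f$ is bounded above, and so $\Theta<\infty$. Where $1\le f\le4$ we have $e^fI\le C$.

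Suppose instead that $f(y,\tau)\ge4$, and let $\tau_-=\max\{\tau-1,\tau_0\}$. For $\tau'\in[\tau_-,\tau]$, \eqref{modelgeom} shows that $\B_\tau(y,2)$ is covered by at most $C$ unit $\hat g_{\tau'}$-balls with centres in $\B_\tau(y,2)$. At these centres $f(\cdot,\tau')\ge f(y,\tau)-2+\mu(\tau-\tau')$. Therefore
\[
\int_{\B_\tau(y,2)}E(\tau')\le C\,\Theta\,e^{-f(y,\tau)}e^{-\mu(\tau-\tau')}.
\]
Integrate \eqref{energy} over $[\tau_-,\tau]$, with $\chi$ a distance cut-off equal to $1$ on $\B_\tau(y,1)$ and vanishing outside $\B_\tau(y,2)$. If $\tau_-=\tau_0$, the initial term is zero. In either case
\[
e^{f(y,\tau)}I(y,\tau)\le C(e^{-\mu}+\mu^{-1})\Theta\le\tfrac12\Theta
\]
for large $\mu$. Thus $\Theta\le C$, that is, $I\le Ce^{-f}$ on $\{f\ge1\}$.

\medskip\noindent\emph{Step 3: pointwise decay.} Let $f(y,\tau)\ge1$. By \eqref{rough}, the tensors $H,S,S'$ and their first $\hat\nabla$-derivatives are bounded by $C$ on $\B_\tau(y,1)$. Take a cut-off $\chi$ supported in this ball and equal to $1$ on $\B_\tau(y,\frac12)$. Integration by parts gives
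\[
\int\chi^2|S'|^2=\int\chi^2\langle S',\hat\nabla S+\Gamma*\Rm\rangle\le C\int_{\B_\tau(y,1)}(|S|+|\Gamma|)\le Ce^{-f(y,\tau)/2}.
\]
The function $\phi=|H|+|S|+|S'|$ is bounded and Lipschitz. By the lower volume bound,
\[
\phi(y)^{n+2}\le C\int_{\B_\tau(y,1/2)}\phi^2\le Ce^{-f(y,\tau)/2}.
\]
So $\phi\le Ce^{-\kappa_0f}$ on $\{f\ge1\}$, where $\kappa_0=1/(2n+4)$. By \eqref{system}, $\partial_\tau|\Gamma|\le C|\Gamma|+Ce^{-\kappa_0f}$. Using $\Gamma(\tau_0)=0$ and \eqref{depth}, we find for large $\mu$ that
\[
|\Gamma|(y,\tau)\le Ce^{-\kappa_0f(y,\tau)}\int_0^\infty e^{(C-\kappa_0\mu)\sigma}\,d\sigma\le Ce^{-\kappa_0f(y,\tau)}.
\]
We have shown that \eqref{boot} implies
\begin{equation}\label{decay}
\sqrt E\le C_1e^{-\kappa_0f}\qquad\text{on }\{f\ge1,\ \tau\le\tau_*\},
\end{equation}
with $C_1=C_1(n,A)$ independent of $J$, $\mu$ and $t_0$.

\medskip
Now choose $J$ with $C_1e^{-\kappa_0J}\le\frac14$, and then $\mu$ as required above. Suppose that $E\ge\frac14$ somewhere on the compact set $\{f\ge J\}$, and let $\tau_*>\tau_0+1$ be the first time at which this happens. By \eqref{depth} and continuity, \eqref{boot} holds. Then \eqref{decay} gives $E\le\frac1{16}$ at the point in question, a contradiction. Hence \eqref{boot} and \eqref{decay} hold for all times.

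If $\omega\ge\Lambda$, then $f\ge1$. Undoing the rescaling in \eqref{decay} and letting $t_0\downarrow0$ proves \eqref{close}, with $\kappa=\kappa_0/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Choose a smooth cut-off $\chi:\HH^n\to[0,1]$ that is compactly supported in $B_R$ and equal to $1$ on $B_{R-1/2}$. Apply Theorem \ref{global} to $g_0=\chi g(0)+(1-\chi)h$, obtaining $\hat g(t)$ and $\Phi_t$. Put $r(y,t)=d_h(o,\Phi_t(y))$. For $b_0$ small, the estimates of Theorem \ref{global} give the hypotheses of Theorem \ref{compare}, with $A=A(n)$ and with $R-1$ in place of $R$.

Let $c=\frac18\min\{\kappa,(A+\Lambda)^{-1}\}$. For $y\in B_{R/2}$ and $t\le e^{cR}$ we have
\[
\omega(y,t)\ge\frac R2-1-(A+\Lambda)(cR+\log8)\ge\frac R4\ge\Lambda,
\]
provided $R\ge\cR(n)$. Write $X=\sqrt{1+1/t}\ge1$. By \eqref{close} and $|\Rm|_{\hat g}\le A/t$, after increasing $\cR$ we have at $(y,t)$
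\begin{equation}\label{final}
|g-\hat g|_{\hat g}+(1+2mt)\,|\K_g-\K_{\hat g}|\le CX^2e^{-\kappa RX/4}\le e^{-cR},
\end{equation}
where both curvatures are evaluated on the same plane. Combining this with the curvature estimate of Theorem \ref{global} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $b=0$ in the preceding proof. Then $\hat g(t)=(1+2mt)h$, and \eqref{final} gives both estimates for $t>0$. At $t=0$ they hold by assumption.
\end{proof}

\section{Sharp Time Control on Surfaces}\label{surf}

Now let $n=2$. For conformal metrics $g_1$ and $g_2$, we write $g_1/g_2$ for the function relating them. Theorems \ref{exact} and \ref{almost} deal with any bounded interval of time, so it remains to consider large times.

\begin{lemma}[Barriers until a time comparable to the area]\label{barriers}
For every $\eta\in(0,1)$ there are $t_1,c,\cR>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a surface $M$. Suppose that $R\ge\cR$ and that, on $B_R\subset M$, the metric $g(0)$ is conformal to $h$ with $\frac23h\le g(0)\le2h$. Then
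\[
\Big|\log\frac{g(t)}{2th}\Big|\le\eta\qquad\text{on }B_1\text{ for }t_1<t\le\min\{T,ce^R\}.
\]
\end{lemma}

The upper bound is a direct comparison. For the lower bound we first replace $g(t)$ by a smaller flow $g_1$ on the sphere. We then rearrange its initial area to get a flow $g_2$ that starts as a multiple of $h$ on a fixed ball $B_\rho$. The multiple is chosen so that Theorem \ref{exact} controls $g_2$ for as long as we need. The maximum principle for the potential transfers this control to $g_1$ in a time-averaged sense, and monotonicity in time makes it pointwise.

\begin{proof}[Proof of Lemma \ref{barriers}]
The constants $C$ here are universal. Let $h_R\ge h$ be the complete conformal hyperbolic metric on $B_R$. In the disc model $B_R$ has Euclidean radius $\tanh(R/2)$, so $h_R\le(1+Ce^{-R})h$ on $B_1$. Theorem \ref{2d}(b), applied on the surface $B_R$, gives $g(t)\le(2+2t)h_R$. Since $\log(1+1/t)\le t^{-1/2}$,
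\begin{equation}\label{upper}
\log\frac{g(t)}{2th}\le t^{-1/2}+Ce^{-R}\qquad\text{on }B_1\text{ for all }t\in(0,T].
\end{equation}
This proves the upper bound. By continuity, it suffices to prove the lower bound for $t<T$.

\medskip\noindent\emph{Step 1: reduction to the sphere.} Lifting $B_R$ to the universal cover, we may assume that $M$ is conformally the disc, the plane or the sphere, regarded as a subset of $S^2$. Let $t'>0$ be so small that $g(t')\ge\frac12h$ on $B_{R-1/2}$.

The metric $g(t')$ is complete, and its curvature is bounded below by Theorem \ref{2d}(a). We claim that it dominates a positive multiple of the round metric $g_{S^2}$. Yau's Schwarz lemma \cite{Yau} says that a complete conformal metric with curvature bounded below dominates a positive multiple of any conformal metric of curvature $-1$. This proves the claim on the disc. On the plane, apply it on $\{|z|>1\}$, after modifying $g(t')$ in $\{1<|z|<2\}$ to equal the complete hyperbolic metric near $|z|=1$. It shows that $g(t')$ dominates a multiple of $(|z|\log|z|)^{-2}|dz|^2$ near infinity, which suffices. On the sphere the claim is trivial.

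Using a cut-off, we can therefore find a smooth conformal metric $g_1(0)$ on $S^2$ with
\[
g_1(0)=\tfrac12h\ \text{ on }B_{R-1},\qquad g_1(0)\le g(t')\ \text{ on }M.
\]
Its Ricci flow satisfies $g_1(t)\le g(t+t')$ by Theorem \ref{2d}(b). It also satisfies \eqref{upper}, with a larger $C$. It is enough to prove the lower bound for $g_1(t)$ with constants depending only on $\eta$, since we may then let $t'\downarrow0$.

\medskip\noindent\emph{Step 2: moving area inwards.} Let $c_2$ and $\cR_2$ be the constants of Theorem \ref{exact} for $n=2$. Fix a large $\rho\ge\max\{\cR_2,2\}$ such that
\[
\eta_\rho:=2\rho e^{-c_2\rho}-\log(1-e^{-c_2\rho})\le\eta/4,
\]
and assume $R\ge\rho+3$. Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $1$ on $B_\rho$ and supported in $B_{\rho+1}$. Let $\zeta$ be a smooth radial function, compactly supported in $B_{R-1}\setminus\overline{B_{R-2}}$, with
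\[
0\le\zeta\le Ce^{\rho-R},\qquad\int\zeta\,d\mu_h=\int\chi\,d\mu_h.
\]
The equation $\Delta_h\psi=\chi-\zeta$ has a smooth radial solution with compact support in $B_{R-1}$. It satisfies
\[
0\le\psi'(r)=\frac1{2\pi\sinh r}\int_{B_r}(\chi-\zeta)\,d\mu_h\le\min\{1,Ce^{\rho-r}\}.
\]
Hence $\osc\psi\le\rho+C\le2\rho$, as $\rho$ is large.

Fix $t\le ce^R$, and put
\[
\lambda=2te^{-c_2\rho},\qquad g_2(0)=g_1(0)+\lambda(\chi-\zeta)h.
\]
If $c=c(\rho)$ is small, then $\lambda\zeta<\frac12$, so $g_2(0)$ is a metric on $S^2$. It has the same area as $g_1(0)$, which is at least $e^R/C$. After decreasing $c$, Theorem \ref{2d}(c) shows that both flows $g_1(\sigma)$ and $g_2(\sigma)$ exist for $\sigma\in[0,2t]$.

On $B_\rho$ we have $g_2(0)=(\lambda+\frac12)h$, and $2t\le(\lambda+\frac12)e^{c_2\rho}$. Theorem \ref{exact}, rescaled by $\lambda+\frac12$, gives
\begin{equation}\label{g2}
g_2(\sigma)\ge(1-e^{-c_2\rho})\,2\sigma h\qquad\text{on }B_1\times[0,2t].
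\end{equation}

\medskip\noindent\emph{Step 3: comparing potentials.} Write $g_k=w_kg_{S^2}$, so that $\partial_\sigma w_k=\Delta_{S^2}\log w_k-2$. Extend $\psi$ by zero and define
\[
\Psi(\sigma)=\lambda\psi+\int_0^\sigma\log\frac{w_2}{w_1}\,d\sigma'.
\]
Then $\Delta_{S^2}\Psi=w_2-w_1$, because this holds at $\sigma=0$ and both sides have the same time derivative. At a spatial maximum of $\Psi$ we thus have $w_2\le w_1$, and so $\partial_\sigma\Psi\le0$. Hence $\max\Psi$ is nonincreasing, and at every point
\begin{equation}\label{avg}
\frac1{2t}\int_0^{2t}\log\frac{g_2}{g_1}\,d\sigma\le\frac{\lambda\osc\psi}{2t}\le2\rho e^{-c_2\rho}.
\end{equation}

Fix a point of $B_1$, and let $\phi(\sigma)=\log(g_1(\sigma)/2\sigma h)$ there. This function is nonincreasing by Theorem \ref{2d}(a). We bound its average from below by \eqref{g2} and \eqref{avg}. We bound it from above by using \eqref{upper} on $[0,t]$ and monotonicity on $[t,2t]$. This gives
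\[
-\eta_\rho\le\frac1{2t}\int_0^{2t}\phi\,d\sigma\le t^{-1/2}+Ce^{-R}+\tfrac12\phi(t).
\]
Therefore $\phi(t)\ge-\eta$ once $t_1$ and $\cR$ are large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume $b\le\frac13$, and apply Lemma \ref{barriers} with a value of $\eta$ to be chosen. Let $2t_1<t\le\min\{T,ce^R\}$. In the disc model write $g(t\sigma)/t=e^{2U}|dz|^2$ for $\sigma\in[\frac12,1]$. Then $\partial_\sigma U=e^{-2U}\Delta U$, and $|U|$ is bounded on $B_1\times[\frac12,1]$ by a universal constant. Interior regularity for this scalar equation \cite{LSU} gives a universal $C^3$ bound for $U(\cdot,1)$ on $B_{1/2}$. Interpolating with Lemma \ref{barriers}, as in \cite[Section 3]{McL}, we get
\[
\big|\K_{g(t)/2t}(o)+1\big|\le C\eta^{1/3}.
\]
Now $\K_{g(t)/(1+2t)}=(1+\frac1{2t})\K_{g(t)/2t}$. So choosing $\eta$ small and then increasing $t_1$, both in terms of $\alpha$, proves the estimate for $t>2t_1$.

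For $\delta\le t\le2t_1$ the estimate follows from Theorem \ref{almost}, if $b=b(\alpha,\delta)$ is small and $\cR=\cR(\alpha)$ is large. If $g(0)=h$ on $B_R$, Theorem \ref{exact} covers all of $0\le t\le2t_1$.

Finally, $(B_R,h)$ has area $2\pi(\cosh R-1)<\pi e^R$. It therefore extends to a smooth metric on $S^2$ of area at most $2\pi e^R$. By Theorem \ref{2d}(c), the resulting flow becomes extinct by time $e^R/4$, and it has positive curvature everywhere shortly before it does.
\end{proof}

\end{document}
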